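\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cstar}{\ensuremath{\text{C}^{*}}\nobreakdash-\hspace{0pt}}
\newcommand{\CP}[2]{S^{\vphantom{*}}_{#1}S^{*}_{#2}}
\newcommand{\Uab}{U_{\alpha,\beta}}
\newcommand{\aab}{a_{\alpha,\beta}}
\newcommand{\bbT}{\mathbb T}

\begin{document}
\title[Bimodules in the Cuntz algebra]{A short proof of the spectral
theorem for bimodules in the Cuntz \cstar algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopenwasser and Peters showed that three properties of a closed
bimodule over the diagonal of $O_n$ are equivalent: being determined by
its spectrum in the Cuntz groupoid, being generated by Cuntz partial
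isometries, and being gauge invariant. We give a short, self-contained
proof. An explicit formula recovers each element of $O_n$ from a family
of coefficients in the diagonal, and this reduces the theorem to the
description of the closed ideals of a commutative \cstar algebra.
Neither Fourier series nor the spectral theorem for bimodules in AF
algebras is needed.
\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}

Much of the theory of non-self-adjoint subalgebras of AF \cstar algebras
rests on the fact that a closed bimodule over a canonical masa is
determined by its spectrum (see~\cite{Power}). Muhly and
Solel~\cite{MS} established this for the \cstar algebras of amenable
$r$-discrete principal groupoids. For the Cuntz algebra $O_n$, whose
groupoid has isotropy, it is false. Hopenwasser and
Peters~\cite[Theorem~1]{HP} found the right substitute: a bimodule is
determined by its spectrum just when it is generated by Cuntz partial
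isometries, and just when it is gauge invariant. They credit the last
condition, and the proof that it implies the second, to Power. The
theorem was extended to graph algebras in~\cite{HPP} and to higher rank
graph algebras in~\cite{Hop}.

The proofs in these three papers follow one route. An element is
expanded in a Ces\`aro summable Fourier series for the gauge action,
each homogeneous part is moved into the AF core, and the spectral
theorem for bimodules in the core is quoted. To bring in the spectrum,
one also needs to know that an element which vanishes off an open set
is a norm limit of functions with compact support in that set. This is
asserted without proof in~\cite{HP}. Liu, Qiang and
Hou~\cite[Section~3]{LQH} give a proof for amenable \'etale groupoids,
using positive definite multipliers and partitions of unity, and go on
to extend the theorem to a class of graded groupoids. Related results
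appear in~\cite{AAK,Komura}.

Our proof replaces the Fourier series, the theorem for the core and the
density statement by the one formula
\[
a=\lim_{m\to\infty}\ \frac1m\sum_{m\le \ell(\alpha),\ell(\beta)<2m}
S_\alpha\, E(S_\alpha^* a S_\beta)\, S_\beta^*, \qquad a\in O_n,
\]
where $E$ is the expectation onto the diagonal. The formula is checked
by counting strings. Its coefficients lie in a commutative algebra, and
the coefficients with given $\alpha,\beta$ of the elements of a gauge
invariant bimodule are governed by a closed ideal there. Apart from the
groupoid model, which is needed to state the theorem, we quote just two
textbook facts: a unital positive map between \cstar algebras is a
contraction, and a closed ideal of $C(X)$, for $X$ compact Hausdorff,
consists of all the functions which vanish on its common zero set.

The ingredients have precedents. The averages in the formula are an
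explicit instance of the completely positive multipliers that come from
amenability; the closest construction we know is the averaging over
lengths of strings in Exel's proof of the approximation property for
Cuntz--Krieger bundles~\cite{Exel}. The description of $E$ by
compressions is standard in the AF setting~\cite{Power}. Cutting down
an element of a bimodule by means of $E$ and a normalizer is a device
used for principal groupoids in~\cite{DP,AAK}, and the auxiliary
bimodule in our last step is a variant of those in~\cite{HP,HPP,Hop}.
What we contribute is the observation that, with the formula in hand,
one can pass straight from $O_n$ to its diagonal and obtain all three
equivalences at once.

Section~\ref{S:groupoid} recalls the groupoid model.
Section~\ref{S:sum} contains two propositions about $E$, the second of
which is the formula above, and section~\ref{S:spec} deduces the
theorem.

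We end this introduction by fixing notation for $O_n$, where
$2\le n<\infty$. It is generated by isometries $S_1,\dots,S_n$ with
$\sum_i \CP{i}{i}=I$ \cite{Cuntz}. For a finite string $\alpha$ of
digits from $\{1,\dots,n\}$, write $\ell(\alpha)$ for its length and put
$S_\alpha=S_{\alpha_1}\cdots S_{\alpha_{\ell(\alpha)}}$ and
$p_\alpha=\CP{\alpha}{\alpha}$; the empty string gives $I$. For each
$r\ge 0$, the projections $p_\gamma$ with $\ell(\gamma)=r$ are orthogonal
and have sum $I$. The \emph{Cuntz partial isometries}
$\CP{\alpha}{\beta}$ span a dense subspace of $O_n$. The \emph{gauge
automorphisms} $\eta_\lambda$, $\lambda\in\bbT$, are given by
$\eta_\lambda(S_i)=\lambda S_i$, and $\lambda\mapsto\eta_\lambda(a)$ is
norm continuous for each $a$.

\section{Review of the Cuntz groupoid} \label{S:groupoid}

The material in this section is standard;
see~\cite{Renault,Paterson}. Let $X$ be the compact space of infinite
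strings of digits from $\{1,\dots,n\}$. The Cuntz groupoid $G_n$ is the
union of the sets
\[
\Uab=\{(\alpha x,\ell(\alpha)-\ell(\beta),\beta x)\mid x\in X\},
\]
which are compact and open and form a basis for its topology. The
product is $(x,i,y)(y,j,z)=(x,i+j,z)$, and the unit space
$D_0=\{(x,0,x)\mid x\in X\}$ is identified with $X$.

The \cstar algebra of $G_n$ is $O_n$. Its elements may be identified,
linearly and injectively, with continuous functions on $G_n$, and every
continuous function with compact support occurs. Under this
identification $\|a\|_\infty\le\|a\|$, multiplication is convolution,
and $\CP{\alpha}{\beta}$ is the characteristic function of $\Uab$. In
particular,
\begin{equation} \label{E:gauge}
\eta_\lambda(a)(x,k,y)=\lambda^k a(x,k,y),
\end{equation}
first for Cuntz partial isometries and then, by continuity, for all $a$.

The elements which vanish off $D_0$ form the \emph{diagonal} $D$,
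denoted by $A(D_0)$ in~\cite{HP}. It is the \cstar algebra $C(X)$, with
$p_\gamma$ the characteristic function of the cylinder $\gamma X$; thus
the $p_\gamma$ span a dense subspace of $D$. By a \emph{bimodule} we
always mean a norm closed subspace $B$ of $O_n$ with $DBD\subseteq B$.

Restriction to $D_0$ is a contraction $E\colon O_n\to D$. It sends
$\CP{\alpha}{\beta}$ to $p_\alpha$ if $\alpha=\beta$, and to $0$
otherwise.

\section{A summation formula} \label{S:sum}

\begin{proposition} \label{P:exp}
The map $E$ is completely positive, and $E(M)\subseteq M$ for every
gauge invariant bimodule $M$.
\end{proposition}

\begin{proof}
With $d\lambda$ normalized Lebesgue measure, let
\[
E_r(a)=\sum_{\ell(\gamma)=r}p_\gamma
\Bigl(\int_{\bbT}\eta_\lambda(a)\,d\lambda\Bigr)p_\gamma .
\]
Each $E_r$ is unital and completely positive and maps $M$ into $M$, so
it is enough to show that $E_r(a)\to E(a)$ for all $a$. All these maps
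are contractions, so we may take $a=\CP{\mu}{\nu}$. If
$\ell(\mu)\ne\ell(\nu)$, then $E_r(a)=0=E(a)$. If
$\ell(\mu)=\ell(\nu)\le r$, the integral is $a$, and $p_\gamma ap_\gamma$
is $p_\gamma$ when $\gamma$ begins with both $\mu$ and $\nu$, and $0$
otherwise. Again $E_r(a)=E(a)$.
\end{proof}

Define the \emph{coefficients} of $a\in O_n$ by
$\aab=E(S_\alpha^*aS_\beta)\in C(X)$. Since $S_\alpha^*$ and $S_\beta$
are the characteristic functions of $U_{\emptyset,\alpha}$ and
$U_{\beta,\emptyset}$, the convolution sum for
$(S_\alpha^*aS_\beta)(x,0,x)$ reduces to one term:
\begin{equation} \label{E:coeff}
\aab(x)=a(\alpha x,\ell(\alpha)-\ell(\beta),\beta x).
\end{equation}

\begin{proposition} \label{P:sum}
For $m\ge1$, let $W_m=\{\alpha\mid m\le\ell(\alpha)<2m\}$ and
\[
T_m(a)=\frac1m\sum_{\alpha,\beta\in W_m}S_\alpha\,\aab\,S_\beta^* .
\]
Then $T_m(a)\to a$ in norm for every $a\in O_n$.
\end{proposition}

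\begin{proof}
First let $a=\CP{\mu}{\nu}$, put $k=\ell(\mu)-\ell(\nu)$, and take
$m\ge\ell(\mu),\ell(\nu)$. For $\alpha,\beta\in W_m$, the point
$(\alpha x,\ell(\alpha)-\ell(\beta),\beta x)$ belongs to $U_{\mu,\nu}$
if and only if $(\alpha,\beta)=(\mu\gamma,\nu\gamma)$ for some string
$\gamma$. By~\eqref{E:coeff}, $\aab=I$ for these pairs and $\aab=0$ for
the others. The requirement that $\mu\gamma$ and $\nu\gamma$ both lie in
$W_m$ is
\[
m-\min\{\ell(\mu),\ell(\nu)\}\le\ell(\gamma)<
2m-\max\{\ell(\mu),\ell(\nu)\}.
\]
This allows $m-|k|$ lengths $r$, and each of them contributes
$\sum_{\ell(\gamma)=r}S_\mu p_\gamma S_\nu^*=a$ to the sum. Hence
\[
T_m(a)=\Bigl(1-\frac{|k|}{m}\Bigr)a .
\]
So $T_m(I)=I$ for all $m$, and $T_m(a)\to a$ on a dense subspace.

If $a\ge0$, the matrix $[S_\alpha^*aS_\beta]_{\alpha,\beta\in W_m}$ is
positive. So is $[\aab]$, because $E$ is completely positive.
Multiplying on the left by the row $(S_\alpha)$ and on the right by its
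adjoint gives $T_m(a)\ge0$. Being unital and positive, each $T_m$ is a
contraction, and the convergence extends to all of $O_n$.
\end{proof}

\section{The spectral theorem for bimodules} \label{S:spec}

For an open set $P\subseteq G_n$, let $A(P)$ be the bimodule of all
$a\in O_n$ which vanish off $P$. The \emph{spectrum} of a bimodule $B$
is the open set
\[
\sigma(B)=\{g\in G_n\mid b(g)\ne0\text{ for some }b\in B\}.
\]
The inclusion $B\subseteq A(\sigma(B))$ always holds.

\begin{definition}
Following~\cite{HP}, we call $B$ \emph{reflexive} when
$B=A(\sigma(B))$.
\end{definition}

\begin{theorem}[Hopenwasser--Peters] \label{T:spec}
For a bimodule $B\subseteq O_n$, these conditions are equivalent:
\begin{enumerate}
\item \label{C:refl} $B$ is reflexive.
\item \label{C:gen} The Cuntz partial isometries in $B$ generate $B$ as
a bimodule.
\item \label{C:gauge} $\eta_\lambda(B)\subseteq B$ for all
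$\lambda\in\bbT$.
\end{enumerate}
When they hold, $B$ is the closed linear span of its Cuntz partial
isometries.
\end{theorem}

\begin{proof}
Equation~\eqref{E:gauge} shows that~(\ref{C:refl})
implies~(\ref{C:gauge}). Also~(\ref{C:gen}) implies~(\ref{C:gauge}),
since $\eta_\lambda$ fixes $D$ pointwise and multiplies each
$\CP{\alpha}{\beta}$ by a scalar.

Assume~(\ref{C:gauge}), and let $C$ be the closed linear span of the
Cuntz partial isometries in $B$. As
$C\subseteq B\subseteq A(\sigma(B))$, all the remaining assertions
follow if each $a\in A(\sigma(B))$ lies in $C$. By
Proposition~\ref{P:sum}, it suffices to fix $\alpha$ and $\beta$ and
show that $S_\alpha\aab S_\beta^*\in C$.

Put $k=\ell(\alpha)-\ell(\beta)$ and
\[
M=\{c\in O_n\mid S_\alpha cS_\beta^*\in B\}.
\]
This closed subspace is a gauge invariant bimodule, because
\[
S_\alpha(p_\gamma cp_\delta)S_\beta^*
=p_{\alpha\gamma}(S_\alpha cS_\beta^*)p_{\beta\delta}
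\quad\text{and}\quad
S_\alpha\eta_\lambda(c)S_\beta^*
=\lambda^{-k}\eta_\lambda(S_\alpha cS_\beta^*).
\]
Thus $M\cap D$ is a closed ideal of $C(X)$, and so consists of the
functions which vanish on some closed set $Z\subseteq X$.

If $b\in B$, then $p_\alpha bp_\beta\in B$, which says that
$S_\alpha^*bS_\beta\in M$. By Proposition~\ref{P:exp},
$b_{\alpha,\beta}\in M\cap D$, so $b_{\alpha,\beta}$ vanishes on $Z$. In
view of~\eqref{E:coeff}, no point $(\alpha x,k,\beta x)$ with $x\in Z$
belongs to $\sigma(B)$. Therefore $\aab$ vanishes on $Z$ as well.

Choose a point $x_\gamma$ in each cylinder $\gamma X$, taking it in $Z$
whenever possible. By uniform continuity,
$\aab=\lim_r\sum_{\ell(\gamma)=r}\aab(x_\gamma)p_\gamma$. If
$\aab(x_\gamma)\ne0$, then $\gamma X$ misses $Z$, so $p_\gamma\in M$;
that is, the Cuntz partial isometry
$S_\alpha p_\gamma S_\beta^*=\CP{\alpha\gamma}{\beta\gamma}$ lies in $B$.
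Hence $S_\alpha\aab S_\beta^*\in C$.
\end{proof}

Gauge invariance entered the argument only through
Proposition~\ref{P:exp}. The following example, which is due to Power
and appears in~\cite{HP}, shows that it cannot be omitted there.

\begin{example}
Let $B$ be the bimodule generated by $I+S_1$ and let $x=111\cdots$.
Every element of $B$ takes the same value at $(x,0,x)$ as at $(x,1,x)$.
The identity does not, so $E(I+S_1)=I$ lies outside $B$.
\end{example}

\begin{remark}
For any open set $P$, the bimodule $A(P)$ is gauge invariant
by~\eqref{E:gauge}. Theorem~\ref{T:spec} therefore shows that $A(P)$ is
the closed linear span of the $\CP{\alpha}{\beta}$ with
$\Uab\subseteq P$. So the density statement mentioned in the
introduction, an input to the proof in~\cite{HP}, is here a consequence.
\end{remark}

\end{document}
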